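\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,portrait]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\mathrm{supp}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Poisson hypothesis for closed networks\\ of first-come first-served queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

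\maketitle

\begin{abstract}
  We prove the Poisson hypothesis for closed single-class networks of
  multi-server first-come first-served queues, for any irreducible routing and
  at any load. When every node is replicated a large number of times, the
  nodes in equilibrium become independent M/GI/$k$ queues, and the mean-field
  dynamics relaxes to the same state. The service laws are only required to
  have finite variances and not to be carried by a common lattice. For
  single-server nodes, both conditions are necessary. The proof rests on a
  strong maximum principle for the increments of the flows, which shows that
  every eternal solution of the mean-field equation with bounded mass is an
  equilibrium.
\end{abstract}

\section{Introduction}

The Poisson hypothesis goes back to Kleinrock \cite{Kl}. It predicts that the
nodes of a large and well connected network behave as independent queues fed
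by Poisson processes of constant rate. The prediction has two parts. On a
bounded time interval, the input of a node superposes many rare streams, so it
should be Poisson, with an intensity that depends on time. In the long run,
this intensity should become constant, and the resulting picture should
describe the equilibrium of the finite network. The second part is the
difficult one, since the nodes might synchronise, or the customers might
accumulate at a few nodes.

For exponential services, the question is answered by the product form of the
invariant measure \cite{GN}. No such formula is available for first-come
first-served queues with general services. Stolyar \cite{St} studied a
symmetric closed network with constant service times, and Karpelevich and
Rybko \cite{KR} identified the mean-field limit on bounded time intervals. The
closest result to ours is due to Rybko and Shlosman \cite{RS}. They proved the
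relaxation of the mean-field dynamics when all the nodes are identical single
servers, for a service law with a positive Lipschitz density and under further
conditions on its tail. They also argued that heavy tails may destroy the
conclusion. The asymptotic independence of the nodes in this symmetric model
is treated in \cite{VPRS}. For networks with several types of nodes, Rybko,
Shlosman and Vladimirov proved the hypothesis at low load \cite{RSVlow}, and
showed that it can fail at high load when there are several classes of
customers with priorities \cite{RSVres}. To our knowledge, the case of one
class of customers, general routing, general services and arbitrary load has
remained open.

We settle this case. Theorem \ref{th:relax} gives the relaxation of the
mean-field dynamics, and Theorem \ref{th:stat} gives the limit of the
stationary finite networks. They allow several servers per node and require no
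density. For single-server nodes their hypotheses are also necessary, so they
improve on \cite{RS} even when there is only one type of node.

The proof in \cite{RS} relies on a self-averaging formula, obtained by a
combinatorial argument, which writes the output rate of a queue as an average
of its past input rates; see also \cite{RSVself}. We keep from that work the
idea of a maximum principle, but we do not use the formula. The map from
cumulative input to mean cumulative output is monotone, and it commutes with
shifts of time and of level. Properties of this kind are familiar from
stability theory \cite{BF}. Comparing a flow with its own shift then yields an
inequality of renewal type for its increments. We exploit it as in the proof of
the renewal theorem in \cite[Chap. XI]{Fe}.

\textbf{Outline of the rest of the article.} The introduction continues with
the definitions of the network, of the queue driven by a flow, and of the
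mean-field equation. Section \ref{se:rigid} classifies the eternal solutions.
Section \ref{se:main} deduces the two forms of the Poisson hypothesis and
discusses their sharpness. Section \ref{se:tools} contains the a priori bounds
and the passages to the limit. It does not depend on Sections \ref{se:rigid}
and \ref{se:main}.

\subsection{The replicated network}

There are $d$ types of nodes. A node of type $i$ is a first-come first-served
queue with $k_i<\infty$ servers and with service law $F_i$ on $(0,\infty)$, of
finite mean $m_i$. We write $\bar F_i(s):=F_i((s,\infty))$, and we choose the
unit of time so that $\bar F_i(1)\geq1/2$ for every $i$. The routing is given
by an irreducible stochastic matrix $(p_{ij})$, with invariant probability
vector $v$. We use the following two hypotheses.
\begin{enumerate}
\item[\textbf{(H1)}] There is no $h>0$ such that all the $F_i$ are carried by
  $h\dZ$.
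\item[\textbf{(H2)}] Every $F_i$ has a finite variance.
\end{enumerate}

The network of size $N$ has $N$ nodes of each type and $M_N$ customers, where
$M_N/N\to\rho\in(0,\infty)$. A customer who leaves a node of type $i$ chooses
the type $j$ with probability $p_{ij}$, joins a uniformly chosen node of that
type, and draws a service time from $F_j$. All these choices are independent.
Simultaneous moves are carried out in a uniformly random order. The lists of
remaining service times at the nodes form a Markov process, whose filtration
is denoted by $(\cF_t)$.

A \emph{stationary regime} is a version of this process, indexed by $\dR$,
whose law is invariant under time shifts and under permutations of the nodes of
each type. Our result applies to any such regime; see \cite{KM} for conditions
of existence and uniqueness. We denote by $\La^N_i(s,t]$ the number of arrivals
at nodes of type $i$ during $(s,t]$, divided by $N$.

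\subsection{The queue driven by a flow}

Fix $k$ and $F$, of mean $m$. A \emph{flow} is a non-decreasing
right-continuous function $\La:\dR\to\dR$. We write
$\La(s,t]:=\La(t)-\La(s)$. Flows converge when the measures $d\La$ converge
vaguely.

Let $\Pi$ be a Poisson process on $\dR\times(0,\infty)$ of intensity
$dx\,F(ds)$. A point $(x,s_x)$ of $\Pi$ is a customer with \emph{label} $x$,
service time $s_x$, and arrival time
$$
\tau(x):=\inf\{t:\La(t)\geq x\}\in[-\infty,+\infty].
$$
Thus $\tau(x)\leq t$ if and only if $x\leq\La(t)$, and the finite arrival times
form a Poisson process of intensity $d\La$. Customers are served in the order
of their labels, so their departure times satisfy
\begin{equation}\label{eq:rec}
  \de(x)=s_x+\max\bigl\{\tau(x),\ k\text{-th largest of the }\de(y)
  \text{ with }y<x\bigr\}.
\end{equation}
The $k$-th largest of fewer than $k$ numbers is $-\infty$. Departure times are
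non-decreasing in the arrival times, and they can only increase when customers
are inserted. Following Loynes \cite{Lo}, we solve \eqref{eq:rec} for the
labels larger than $\ell$ and take the increasing limit as $\ell\to-\infty$.
Stopping at $\ell=\La(u)$ gives the queue \emph{started empty at time $u$}.

We set
$$
Q(t):=\#\{x:\tau(x)\leq t<\de(x)\},\qquad q(t):=\bE Q(t),\qquad
\bD\La:=\La-q.
$$
When $q$ is finite, $\bD\La(s,t]$ is the mean number of departures during
$(s,t]$. The invariance of $\Pi$ under translations gives, for all real $h$
and $c$,
\begin{equation}\label{eq:commut}
  \bD\bigl(\La(\cdot-h)+c\bigr)=(\bD\La)(\cdot-h)+c.
\end{equation}
If $d\La\leq d\wt\La$ as measures, then the first queue is obtained from the
second by deleting customers. Each deleted customer would have stayed for at
least its service time. Hence
\begin{equation}\label{eq:thin}
  q(t)+\int_{(-\infty,t]}\bar F(t-s)\,(d\wt\La-d\La)(s)\leq\wt q(t).
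\end{equation}

For any queue, $W(t)$ denotes the total remaining work, and $R(t)$ the
remaining work of the customers in service. A flow is \emph{$C$-bounded} if
$\La(t,t+1]\leq C$ and $q(t)\leq C$ for all $t$.

\subsection{The mean-field equation}

Consider one queue of each type $i$, driven by a flow $\La_i$. The mean-field
equation requires that, for all $j$ and all $s<t$,
\begin{equation}\label{eq:mf}
  \La_j(s,t]=\sum_ip_{ij}\,
  \bE\,\#\{\text{departures from queue $i$ during }(s,t]\}.
\end{equation}
Summing over $j$ shows that the \emph{mass} $\sum_iq_i(t)$ is constant.

In a \emph{forward solution}, equation \eqref{eq:mf} holds for $s\geq0$, and
the queues start at time $0$ from random states independent of the later
arrivals. We assume that $Q_i(0)$ and $R_i(0)$ are integrable, and that the
customers waiting at time $0$ have independent service times of law $F_i$.

In an \emph{eternal solution}, the queues are those of the previous subsection
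and \eqref{eq:mf} holds on the whole line. We denote by $\cS_\rho$ the set of
eternal solutions with $\sum_iq_i(t)\leq\rho$ for all $t$, the flows being
taken up to additive constants.

The flows $\La_i(t)=\la v_it$ produce stationary M/$F_i$/$k_i$ queues. Let
$L(\la)\in[0,\infty]$ be their total mean number of customers. When
$L(\la)<\infty$, these flows form an eternal solution, called the
\emph{equilibrium of rate $\la$}. In that case
\begin{equation}\label{eq:subcrit}
  \la v_im_i<k_i\quad\text{for all }i.
\end{equation}
Indeed, $W_i(0)$ dominates the work arriving during $(-n,0]$ minus $k_in$, and
this random walk is otherwise unbounded above. By \eqref{eq:thin}, the function
$L$ is strictly increasing as long as it is finite, and
$L(\la)\geq\la\sum_iv_im_i$. We set
$$
\la_\rho:=\sup\{\la\geq0:L(\la)\leq\rho\}.
$$
For single-server nodes, and under \eqref{eq:subcrit}, the
Pollaczek--Khinchine formula reads
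\begin{equation}\label{eq:pk}
  L(\la)=\sum_i\Bigl(\la v_im_i
  +\frac{\la^2v_i^2\int s^2\,F_i(ds)}{2(1-\la v_im_i)}\Bigr).
\end{equation}

\section{From the comparison of two flows to eternal solutions}
\label{se:rigid}

We use three facts from Section \ref{se:tools}. The flows of $\cS_\rho$ are
$C$-bounded for a common $C$, and the workloads of the queues driven by
$C$-bounded flows are uniformly tight (Lemma \ref{le:apriori}). The set
$\cS_\rho$ is compact (Lemma \ref{le:limits}).

Let $S_0,\ldots,S_k$ be independent with law $F$, and set
$$
T:=S_0\qquad\text{and}\qquad T':=S_0+\min(S_1,\ldots,S_k).
$$
The support of $T'$ contains $\supp F+\supp F$. The next lemma says that a gap
between two inputs reappears between the outputs after the delays $T$ and
$T'$.

\begin{lem}[Comparison]\label{le:comp}
  Let $\La$ and $\wt\La$ be $C$-bounded flows such that
  $\gamma:=\wt\La-\La$ takes its values in $[0,C]$. There is a constant $c>0$,
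  depending only on $(C,k,F)$, such that for all $t$,
  $$
  \bD\wt\La(t)-\bD\La(t)\geq
  c\,\bE\bigl[\gamma(t-T)+\gamma(t-T')^{k+1}\bigr].
  $$
\end{lem}

\begin{proof}
  We build both queues from the same $\Pi$. Then $\wt\tau\leq\tau$ and
  $\wt\de\leq\de$. For $x\in\dR$, let $\de(x)$ and $\wt\de(x)$ refer to a
  customer inserted with label $x$ and an independent service time. The Mecke
  formula \cite[Chap. 4]{LP} gives
  $q(t)=\int[\mathbf{1}_{\{x\leq\La(t)\}}-\dP(\de(x)\leq t)]\,dx$, and
  similarly for $\wt q$. Therefore
  \begin{equation}\label{eq:mecke}
    \bD\wt\La(t)-\bD\La(t)
    =\int_\dR\dP\bigl(\wt\de(x)\leq t<\de(x)\bigr)\,dx.
  \end{equation}

  Let $n\in\{0,k\}$. Fix service times $s_0,\ldots,s_n$. Put $s_*:=0$ if
  $n=0$, put $s_*:=\min(s_1,\ldots,s_k)$ if $n=k$, and let $r:=t-s_0-s_*$.
  Insert $n+1$ customers with these service times and with labels
  $$
  \La(r)<x_n<\cdots<x_0\leq\wt\La(r).
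  $$
  Let $E$ be the event that $\Pi$ has no label in $(x_n,x_0)$ and that
  $\wt\de(y)\leq\wt\tau(x_n)$ for all its labels $y<x_n$.

  On $E$, in the queue driven by $\wt\La$, all the inserted customers arrive by
  time $r$. The first $n$ of them are served at once, and the last one starts
  by time $r+s_*$. Thus $\wt\de(x_0)\leq t$. In the queue driven by $\La$, they
  all arrive after $r$, so \eqref{eq:rec} gives $\de(x_0)>t$.

  Next we bound $\dP(E)$ from below. Choose an integer $K=K(C,k,F)$ such that
  $\dP(\wt W(u)\leq K)\geq1/2$ for all $u$. If $\wt\tau(x_n)$ is finite, put
  $u:=\wt\tau(x_n)-K$. The event $E$ occurs as soon as $\wt W(u)\leq K$ and
  $\Pi$ has no label in $(\wt\La(u),x_0)$. These two events are independent,
  and the interval has length at most $CK+C$. Hence
  $$
  \dP(E)\geq c_0:=\tfrac12e^{-CK-C}.
  $$
  If $\wt\tau(x_n)=-\infty$, the second requirement in $E$ holds automatically
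  and the same bound is valid.

  On $E$, the labels $x_1,\ldots,x_n$ are the immediate predecessors of $x_0$,
  so no configuration is counted twice when we integrate over them. By the
  multivariate Mecke formula, \eqref{eq:mecke} is at least
  $c_0\,\bE\gamma(t-T)$ (take $n=0$), and at least
  $c_0\,\bE[\gamma(t-T')^{k+1}]/(k+1)!$ (take $n=k$). It remains to average
  the two bounds.
\end{proof}

A set $Z\subset\dR$ is \emph{dense at $-\infty$} if the distance from $t$ to
$Z$ tends to $0$ as $t\to-\infty$. We denote by $T_i$ and $T_i'$ the delays
attached to $(k_i,F_i)$.

\begin{lem}[Propagation of zeros]\label{le:zeros}
  Assume \textbf{(H1)}. Let $\De_1,\ldots,\De_d:\dR\to[0,\infty)$ be
  measurable, with closed zero sets. Suppose that for some $c>0$ and for all
  $j$ and $t$,
  \begin{equation}\label{eq:renewal}
    \De_j(t)\geq c\sum_ip_{ij}\,
    \bE\bigl[\De_i(t-T_i)+\De_i(t-T_i')^{k_i+1}\bigr].
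  \end{equation}
  If one of the $\De_j$ has a zero, then the zero set of every $\De_i$ is dense
  at $-\infty$.
\end{lem}

\begin{proof}
  Let $A_i:=\supp F_i\cup(\supp F_i+\supp F_i)$. If $\De_j(t)=0$ and
  $p_{ij}>0$, then $\De_i$ vanishes on $t-A_i$, by \eqref{eq:renewal} and
  because its zero set is closed.

  Let $\cC$ be the set of sums $a_0+\cdots+a_{n-1}$, where
  $1=i_0,i_1,\ldots,i_n=1$ is a cycle of the routing graph and
  $a_l\in A_{i_l}$. By irreducibility, every $\De_i$ vanishes on a translate
  of $-\cC$.

  Take a type $i$, a point $s\in\supp F_i$, and a cycle through $1$ and $i$.
  Using $s$ and then $2s$ at one visit to $i$ shows that $s\in\cC-\cC$. By
  \textbf{(H1)}, the set $\cC$ is therefore contained in no lattice $h\dZ$. It
  is also stable under addition. For such a subset of $[0,\infty)$, the
  distance from $t$ to $\cC$ tends to $0$ as $t\to+\infty$, see
  \cite[Section V.4a]{Fe}.
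\end{proof}

\begin{thm}[Rigidity of eternal solutions]\label{th:rigid}
  Assume \textbf{(H1)} and let $\rho\geq0$. Then $L(\la_\rho)\leq\rho$, and
  every $\La\in\cS_\rho$ satisfies $d\La_i\leq\la_\rho v_i\,dt$ for all $i$. If
  the mass of $\La$ equals $\rho$, then $\La$ is the equilibrium of rate
  $\la_\rho$, and $L(\la_\rho)=\rho$. In particular, every eternal solution
  with bounded mass is an equilibrium.
\end{thm}

\begin{proof}
  Let $\cK\subset\cS_\rho$ be non-empty, compact and invariant under time
  shifts. For $h>0$ and $\La\in\cK$, define
  $$
  M_\cK(h):=\sup_{\La'\in\cK}\,\max_j\,\frac{\La'_j(-h,0]}{v_j}
  \qquad\text{and}\qquad
  \De^h_i(t):=M_\cK(h)v_i-\La_i(t-h,t]\geq0.
  $$
  The flow $\wt\La_i:=\La_i(\cdot-h)+M_\cK(h)v_i$ exceeds $\La_i$ by exactly
  $\De_i^h$. By \eqref{eq:commut}, by \eqref{eq:mf}, and by the invariance of
  $v$,
  $$
  \sum_ip_{ij}\bigl(\bD_i\wt\La_i-\bD_i\La_i\bigr)(t)
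  =M_\cK(h)v_j-\La_j(t-h,t]=\De_j^h(t).
  $$
  Lemma \ref{le:comp} shows that $\De^h$ satisfies \eqref{eq:renewal}. The
  constant $c$ can be chosen independently of $h\in(0,1]$.

  \emph{The flows are continuous.} Take $\cK=\cS_\rho$, and let
  $\mu:=\lim_{h\downarrow0}M_\cK(h)$. Every atom of $d\La_i$ has size at most
  $\mu v_i$. Suppose that $\mu>0$. There are a type $j$ and elements $\La^n$ of
  $\cK$ with $\La^n_j(-1/n,0]\to\mu v_j$ along a subsequence. By compactness,
  some $\La\in\cK$ has an atom $d\La_j(\{0\})=\mu v_j$. For this $\La$, let
  $h\downarrow0$. By dominated convergence, the functions
  $$
  \De_i(t):=\mu v_i-d\La_i(\{t\})
  $$
  satisfy \eqref{eq:renewal}. Their zero sets are locally finite, hence
  closed, and $\De_j(0)=0$. By Lemma \ref{le:zeros}, the number of atoms of
  size $\mu v_j$ in $(t,t+1]$ tends to infinity as $t\to-\infty$. This
  contradicts $\La_j(t,t+1]\leq C$. Thus $\mu=0$. Consequently, convergence in
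  $\cS_\rho$ is locally uniform convergence of the increments.

  \emph{The supremum is attained by a periodic solution.} Let $\cK$ and $h$ be
  arbitrary. The supremum defining $M_\cK(h)$ is attained at some $\La$. The
  corresponding functions $\De_i^h$ are continuous, and one of them vanishes
  at $0$. By Lemma \ref{le:zeros}, their zero sets are dense at $-\infty$. Any
  limit point $\bar\La\in\cK$ of $\La(\cdot-n)$ as $n\to\infty$ therefore
  satisfies
  \begin{equation}\label{eq:periodic}
    \bar\La_i(t-h,t]=M_\cK(h)v_i\quad\text{for all $i$ and $t$}.
  \end{equation}
  In particular, the measures $d\bar\La_i$ are $h$-periodic.

  \emph{This solution is an equilibrium.} Take $\cK=\cS_\rho$ in
  \eqref{eq:periodic}. The time shifts of $\bar\La$ form a compact invariant
  set. Applying the previous step to this set and to an arbitrary $h'>0$, we
  find that some shift of $d\bar\La$ is $h'$-periodic. Then so is $d\bar\La$.
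  It follows that $\bar\La$ is the equilibrium of rate $M_{\cS_\rho}(h)/h$.
  Its mass is at most $\rho$, so $M_{\cS_\rho}(h)\leq\la_\rho h$. Since $h$ is
  arbitrary, $d\La_i\leq\la_\rho v_i\,dt$ on $\cS_\rho$.

  \emph{Conclusion.} The equilibria with $L(\la)\leq\rho$ belong to the closed
  set $\cS_\rho$, so $L(\la_\rho)\leq\rho$. If $\La\in\cS_\rho$ has mass
  $\rho$, then \eqref{eq:thin} gives, for every $t$,
  $$
  \rho+\sum_i\int_{(-\infty,t]}\bar F_i(t-s)\,
  \bigl(\la_\rho v_i\,ds-d\La_i(s)\bigr)\leq L(\la_\rho)\leq\rho.
  $$
  The measures in the integrals are non-negative, and $\bar F_i>0$ on $[0,1]$.
  Hence these measures vanish, and $L(\la_\rho)=\rho$.
\end{proof}

\section{Relaxation and equilibrium of the network}
\label{se:main}

Theorem \ref{th:rigid} identifies every limiting flow, provided that no mass
is lost in the limit. Its first assertion makes the limiting loads
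subcritical, and together with \textbf{(H2)} this rules out any loss.

We shall control queue lengths through workloads. Given $Q(t)$, the waiting
customers have independent service times of law $F$, so
$\bE(W(t)\,|\,Q(t))\geq m(Q(t)-k)$. By Jensen's inequality,
\begin{equation}\label{eq:QW}
  \bE\bigl(m(Q(t)-k)-K\bigr)^+\leq\bE(W(t)-K)^+\quad\text{for all }K.
\end{equation}
Uniform integrability of workloads thus implies that of queue lengths.

\subsection{Relaxation of the mean-field dynamics}

\begin{thm}[Relaxation]\label{th:relax}
  Assume \textbf{(H1)} and \textbf{(H2)}. Consider a forward solution of mass
  $\rho$. Then $L(\la_\rho)=\rho$ and, for all $i$ and $h>0$,
  $$
  \lim_{t\to\infty}\La_i(t,t+h]=\la_\rho v_ih.
  $$
  Moreover, $Q_i(t)$ converges in law, with convergence of the means, to the
  length of the stationary M/$F_i$/$k_i$ queue with arrival rate
  $\la_\rho v_i$.
\end{thm}

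\begin{proof}
  By Lemma \ref{le:limits}, the limit points of $\La(t+\cdot)$ belong to
  $\cS_\rho$. Theorem \ref{th:rigid} then gives
  $\limsup_t\La_i(t,t+1]\leq\la_\rho v_i$. Fix $i$ and drop it from the
  notation. By \eqref{eq:subcrit}, we can choose $a$ and $\veps>0$ such that
  $am<k-\veps$ and $\La(t,t+1]\leq a$ for all large $t$. We move the origin of
  time so that this holds for all $t\geq0$. The workload $W(0)$ at the new
  origin is integrable.

  Let $X[u,t]$ be the work arriving during $[u,t]\cap(0,\infty)$. There are
  three cases at time $t$.
  \begin{itemize}
  \item If $Q(t)<k$, then $W(t)=R(t)$.
  \item If all the servers are busy throughout $[0,t]$, then
    $W(t)=W(0)+X[0,t]-kt$.
  \item Otherwise, let $u>0$ be the beginning of the current period during
    which all the servers are busy. Then $W(t)=R(u-)+X[u,t]-k(t-u)$.
  \end{itemize}
  In the last case, $R(u-)$ is at most $k$ times the largest remaining service
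  time. A service of length $s$ started at time $\sigma\in(0,u]$ satisfies
  $$
  k(s-(u-\sigma))-\veps(t-u)\leq ks-\veps(t-\sigma).
  $$
  Hence, in all cases, $W(t)\leq R(t)+kW(0)+Y_t+Z_t$, where
  $$
  Y_t:=\sup\bigl(ks-\veps(t-\sigma)\bigr)^+
  \qquad\text{and}\qquad
  Z_t:=\sup_{0\leq u\leq t}\bigl(X[u,t]-(k-\veps)(t-u)\bigr)^+.
  $$
  The first supremum runs over the services started in $(0,t]$.

  Each term is uniformly integrable in $t$. For $R(t)$, this is Lemma
  \ref{le:apriori}. By the same lemma, with $S$ of law $F$,
  $$
  \bE(Y_t-K)^+\leq(2k+2)\sum_{n\geq0}\bE(kS-\veps n-K)^+,
  $$
  which tends to $0$ as $K\to\infty$, by \textbf{(H2)}. For $Z_t$, we cut time
  into unit blocks going backwards from $t$. This shows that $Z_t$ is
  stochastically smaller than $k$ plus the maximum of a fixed random walk,
  whose steps have mean $am-k+\veps<0$ and a finite variance. Such a maximum is
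  integrable \cite{KW}.

  By \eqref{eq:QW} and Lemma \ref{le:limits}, every limit point has mass
  $\rho$. By Theorem \ref{th:rigid}, it is the equilibrium of rate $\la_\rho$.
  Lemma \ref{le:cont} now gives the convergence in law of the queue started
  empty at time $t-T$ and observed at time $t$. Lemma \ref{le:memory} allows us
  to let $T\to\infty$. The means converge by uniform integrability.
\end{proof}

\subsection{The stationary finite networks}

\begin{thm}[Poisson hypothesis in equilibrium]\label{th:stat}
  Assume \textbf{(H1)} and \textbf{(H2)}, and choose a stationary regime for
  each $N$. Then $L(\la_\rho)=\rho$ and, for all $i$ and $s<t$,
  $$
  \La_i^N(s,t]\to\la_\rho v_i(t-s)\quad\text{in probability}.
  $$
  Any fixed finite family of nodes converges in law to a family of independent
  stationary M/$F_i$/$k_i$ queues, with arrival rate $\la_\rho v_i$ at a node
  of type $i$. The convergence holds jointly for the arrival point processes
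  and for the finite-dimensional marginals of the queue lengths. The mean queue
  lengths converge as well.
\end{thm}

\begin{proof}
  By Lemma \ref{le:limits}, the sequence $(\La^N)$ is tight and its limit
  points lie almost surely in $\cS_\rho$. Fix a type $i$, drop it from the
  notation, and put $a:=\la_\rho v_i$. We have $am<k$ by \eqref{eq:subcrit}.
  For $h\in(0,1]$, set
  $$
  A:=\La^N(0,h]\qquad\text{and}\qquad\xi:=(A-ah)^+.
  $$
  Theorem \ref{th:rigid} shows that $\xi\to0$ in probability. By Lemma
  \ref{le:apriori}, the moments of $A$ given $\cF_0$ are bounded by constants.
  In particular, $\xi\to0$ in $\mathrm{L}^2$.

  We claim that the workload of a node is uniformly integrable in $N$. Let
  $\langle\cdot\rangle$ denote the average over the $N$ nodes of type $i$, let
  $S$ have law $F$, and define
  $$
  Z(t):=\langle(W(t)-K)^+\rangle,\qquad z:=\bE Z(0),\qquad
  \psi(r):=\bE\bigl[S^2\mathbf{1}_{\{S>r\}}\bigr].
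  $$
  The workloads are bounded in $\mathrm{L}^1$ by Lemma \ref{le:apriori}, so $z$
  is finite.

  Let $\varphi(w):=\frac12((w-K)^+)^2$. The process $\langle\varphi(W)\rangle$
  decreases between arrivals and jumps upwards at arrivals. Its total decrease
  on $(0,h]$ is integrable. By stationarity, the expected decrease is at most
  the expected sum of the jumps. Indeed, this is obvious if the latter is
  infinite. Otherwise, the increment on $(0,h]$ is an integrable difference of
  two variables with the same law, so its mean is zero, as one sees by
  truncating both.

  The workload decreases at rate $\min(Q,k)$, and $W=R$ when $Q<k$. The
  expected decrease is therefore at least
  $$
  kh\bigl(z-\bE(R(0)-K)^+\bigr).
  $$
  For the jumps, note that
  $$
  \bE\varphi(w+S)-\varphi(w)\leq m(w-K)^++\tfrac12\psi(K-w).
  $$
  Each arrival chooses its node uniformly, and during $(0,h]$ the workload of a
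  node never exceeds its final value by more than $kh$. With
  $Y:=\langle\psi(K-k-W(h))\rangle$, we obtain
  \begin{equation}\label{eq:balance}
    kh\bigl(z-\bE(R(0)-K)^+\bigr)
    \leq m\,\bE\bigl[A\,(Z(h)+kh)\bigr]+\tfrac12\bE[AY].
  \end{equation}

  We have $\bE[AZ(h)]\leq ahz+\bE[\xi Z(h)]$, and we show that the last term
  tends to $0$ as $N\to\infty$. Write $Z(h)\leq\langle W(0)\rangle+X$, where
  $NX$ is the work arriving at the nodes of type $i$ during $(0,h]$. By Wald's
  identities, $X$ is bounded in $\mathrm{L}^2$, so $\bE[\xi X]\to0$. The
  sequence $\langle W(0)\rangle$ is uniformly integrable. Indeed,
  $\langle R(0)\rangle$ is uniformly integrable by Lemma \ref{le:apriori}, and
  the remaining part is stochastically smaller than $1/N$ times a sum of $M_N$
  independent copies of $S$. Since $\bE(\xi\,|\,\cF_0)$ is bounded and tends to
  $0$ in probability, $\bE[\xi\langle W(0)\rangle]\to0$.

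  Thus \eqref{eq:balance} gives
  $$
  (k-am)\limsup_Nz\leq k\sup_N\bE(R(0)-K)^++amkh+\frac1{2h}\sup_N\bE[AY].
  $$
  Let $K\to\infty$. The first term on the right tends to $0$ by Lemma
  \ref{le:apriori}. So does the last one, since $A$ is bounded in
  $\mathrm{L}^2$, $Y\leq\bE S^2$, and $\sup_N\bE Y\to0$ by the tightness of the
  workloads. Letting $h\to0$ proves the claim.

  By \eqref{eq:QW} and Lemma \ref{le:limits}, the limit points of $(\La^N)$
  have mass $\rho$ almost surely. By Theorem \ref{th:rigid}, they coincide with
  the equilibrium of rate $\la_\rho$, which is deterministic.

  Consider now finitely many nodes, and start them empty at a time $u$. Their
  label processes, defined in \eqref{eq:labels}, converge to independent
  Poisson processes. By Lemma \ref{le:cont}, their arrival and departure times
  converge to those of independent M/$F_i$/$k_i$ queues started empty at $u$.
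  These limiting queues almost surely do not jump at a given time. Lemma
  \ref{le:memory} allows us to let $u\to-\infty$. The means converge by uniform
  integrability.
\end{proof}

\begin{rem}[Necessity of \textbf{(H1)}]
  Suppose that all the $F_i$ are carried by $h\dZ$. If the initial remaining
  service times belong to $h\dZ$, then all the moves occur at times of $h\dZ$.
  For such a forward solution, $\La_i(t,t+h/2]$ cannot have a positive limit.
  The finite network observed on $h\dZ$ is a countable Markov chain. Its
  marginals are tight because the $m_i$ are finite, so it has an invariant law.
  Symmetrising this law and shifting time by a uniform phase gives a stationary
  regime in which the times between arrivals belong to $h\dZ$. The input of a
  node then cannot converge to a Poisson process of positive rate.
\end{rem}

\begin{rem}[Necessity of \textbf{(H2)}]
  Assume \textbf{(H1)}, and suppose that some type has a single server and a
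  service law of infinite variance. The Pollaczek--Khinchine formula gives
  $L(\la)=\infty$ for all $\la>0$, so $\la_\rho=0$. Neither Theorem
  \ref{th:rigid} nor the passages to the limit use \textbf{(H2)}. Hence
  $\La^N\to0$, and each node is empty with probability tending to $1$. The
  customers condense on $o(N)$ nodes. For single-server networks, the
  conclusion of Theorem \ref{th:stat} therefore holds for all stationary
  regimes if and only if \textbf{(H1)} and \textbf{(H2)} hold. The rate is then
  the solution of $L(\la)=\rho$, with $L$ as in \eqref{eq:pk}. We do not claim
  that \textbf{(H2)} is necessary at nodes with several servers.
\end{rem}

\section{A priori bounds, loss of memory, and limits}
\label{se:tools}

The results of this section do not use \textbf{(H1)}. They concern three
families of queues.
\begin{enumerate}
\item[\textbf{(Q1)}] The queues driven by $C$-bounded flows, for a fixed $C$.
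\item[\textbf{(Q2)}] The queues of a fixed forward solution, at non-negative
  times.
\item[\textbf{(Q3)}] The nodes of the stationary regimes, for all $N$.
\end{enumerate}
Uniformity refers to time and to the members of a family, and the letter $C$
denotes constants that are uniform in this sense. To each queue and each time
$u$ we associate the queue started empty at $u$. It serves the customers
arriving after $u$, with the same arrival and service times. Quantities
relative to it carry the superscript $u$.

We use two consequences of the service discipline. By \eqref{eq:rec}, the time
at which a customer starts its service is determined before its service time is
drawn. Also, the service times of the waiting customers have not yet had any
effect. Given the queue lengths, they are therefore independent and have their
original laws.

\begin{lem}[A priori bounds]\label{le:apriori}
  The following statements hold.
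  \begin{enumerate}
  \item In any of the above queues, and in any queue driven by a flow with
    finite $q$, the number of services starting in $(t,t+1]$ has mean at most
    $2k+2$. This number and the number of departures have second moments
    bounded in terms of $k$ only. In particular, the flows of $\cS_\rho$ are
    $C$-bounded for a common $C$, and the flows of a forward solution satisfy
    $\La_i(t,t+1]\leq C$.
  \item In each of \textbf{(Q1)}, \textbf{(Q2)}, \textbf{(Q3)}, the workloads
    $W(t)$ are uniformly tight. If $F$ has a finite variance, they are bounded
    in $\mathrm{L}^1$ and the $R(t)$ are uniformly integrable.
  \item In the network, given $\cF_t$, the total number of arrivals during
    $(t,t+1]$ is stochastically smaller than a sum of $M_N+1$ independent
    geometric variables of mean $2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Call a service \emph{long} if its length exceeds $1$. Each service is long
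  with conditional probability at least $1/2$. The long services starting in
  $(t,t+1]$ are all in progress at time $t+1$, so there are at most $k$ of
  them. The number of starts is thus dominated by a sum of $k+1$ independent
  geometric variables of mean $2$. The number of departures exceeds it by at
  most $k$. Together with \eqref{eq:mf}, this proves the first statement.

  In the network, a customer who arrives during $(t,t+1]$ and draws a long
  service does not move again before $t+1$. There are at most $M_N$ such
  arrivals, which gives the third statement.

  For the second statement, we have $\bE Q(t)\leq C$ in the three families, so
  $\bE(W(t)-R(t))\leq mC$. Let $R^*(t)\geq R(t)/k$ be the largest remaining
  time among the services in progress. We sort the services according to the
  unit interval in which they started, and obtain
  $$
  \dP(R^*(t)>r)\leq(2k+2)\sum_{n\geq0}\bar F(r+n).
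  $$
  In \textbf{(Q2)}, one has to add $\dP(R(0)>r)$. The right-hand side does not
  depend on $t$ and tends to $0$ as $r\to\infty$. It is integrable in $r$ when
  $F$ has a finite variance.
\end{proof}

\begin{lem}[Loss of memory]\label{le:memory}
  For each of the three families, there is a function $\veps$ tending to $0$ at
  infinity with the following property. For all $u<t$, outside an event of
  probability at most $\veps(t-u)$, the queue coincides from time $t$ onwards
  with the queue started empty at $u$. In \textbf{(Q3)}, this holds for all $N$
  large enough, depending on $t-u$.
\end{lem}

\begin{proof}
  We have $Q^u\leq Q$. If the queue is empty at some time of $[u,t]$, then so
  is the queue started at $u$, and they agree afterwards.

  Given $\eta>0$, choose an integer $K$ such that $\dP(W(s)>K)\leq\eta$
  uniformly. Given the past at time $s$, the probability of having no arrival
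  during $(s,s+K]$ is bounded below by some $c>0$. In \textbf{(Q1)} and
  \textbf{(Q2)}, take $c=e^{-CK}$. In \textbf{(Q3)}, by Lemma \ref{le:apriori}
  and the law of large numbers, the network has at most $3K(M_N+1)$ arrivals
  during this interval, with conditional probability tending uniformly to $1$.
  The conditional probability that a given node receives none is thus at least
  $$
  (1-1/N)^{3K(M_N+1)}-o(1),
  $$
  which has a positive limit.

  Suppose that $t-u\geq2nK$, and consider the times $u+lK$ with $0\leq l<2n$.
  Call such a time \emph{good} if the workload is then at most $K$. By Markov's
  inequality, there are at least $n$ good times with probability at least
  $1-2\eta$. If a good time is followed by an interval of length $K$ without
  arrivals, the queue empties. The probability that it never empties during
  $[u,t]$ is therefore at most $2\eta+(1-c)^n$.
\end{proof}

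The queue started empty at $u$ is a function of the increments $\La(u,\cdot\,]$
and of a sequence $\omega=(x_l,s_l)_{l\geq1}$ of labels and service times. Here
the labels are counted from $\La(u)$, and they increase to infinity. We equip
such sequences with the product topology.

This description also applies to a node of type $i$ in the network. Number the
arrivals at all the nodes of type $i$ after time $u$ by $n=1,2,\ldots$, and set
\begin{equation}\label{eq:labels}
  \omega:=\bigl\{(n/N,\ \text{service time of arrival }n):
  \text{arrival $n$ chooses the given node}\bigr\}.
\end{equation}
The flow is then $\La_i^N$. The choices of nodes and the service times are
independent and identically distributed in $n$, and independent across types.
As $N\to\infty$, the sequences \eqref{eq:labels} of finitely many distinct
nodes thus converge in law to independent Poisson processes of intensity
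$dx\,F_i(ds)$. Consequently, their empirical law over the nodes of type $i$
converges in probability to the law of that Poisson process
\cite[Prop. 2.2]{Sz}.

For a continuous function $g\geq0$ with compact support in an interval $(a,b)$,
where $a>u$, we put
$$
G:=\sum_xg(\de(x))\qquad\text{and}\qquad H:=\int g(t)Q(t)\,dt,
$$
and we define $G^u$ and $H^u$ in the same way.

\begin{lem}[Continuity]\label{le:cont}
  Let $\La^n\to\La$, and suppose that $\La$ is continuous at $u$. For almost
  every $\omega$ under the Poisson law, and for every sequence
  $\omega^n\to\omega$, the arrival and departure times of the $l$-th customer
  converge in $(-\infty,+\infty]$, for each $l$. The variables $G^u$ and $H^u$
  converge too. They are bounded by a constant times the number of labels in
  $(0,\La^n(u,b]]$.
\end{lem}

\begin{proof}
  The generalised inverses of $\La^n(u,\cdot\,]$ converge to that of
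  $\La(u,\cdot\,]$, with convergent arguments, at each continuity point of the
  latter. Almost surely, no label is one of its countably many discontinuity
  points. This gives the convergence of the arrival times, and \eqref{eq:rec}
  gives that of the departure times. Only the customers arriving by time $b$
  contribute to $G^u$ and $H^u$, and their number is bounded along the
  sequence.
\end{proof}

\begin{lem}[Limits are eternal solutions]\label{le:limits}
  The following statements hold.
  \begin{enumerate}
  \item The set $\cS_\rho$ is compact.
  \item For a forward solution of mass $\rho$, the shifts $\La(t+\cdot)$ are
    relatively compact, and their limit points as $t\to\infty$ belong to
    $\cS_\rho$.
  \item For the stationary regimes, the sequence $(\La^N)$ is tight, and its
    limit points in law belong almost surely to $\cS_\rho$.
  \end{enumerate}
  In the last two cases, if the queue lengths are uniformly integrable, then
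  the limits have mass $\rho$, almost surely in the last case.
\end{lem}

\begin{proof}
  Relative compactness and tightness follow from Lemma \ref{le:apriori}. By the
  same lemma, $G$ and $G^u$ are bounded in $\mathrm{L}^2$, uniformly in $u$.
  Lemma \ref{le:memory} and the Cauchy--Schwarz inequality give
  \begin{equation}\label{eq:window}
    \bE|G-G^u|\leq C\sqrt{\veps(a-u)}.
  \end{equation}
  We write $G_i^u[\La]$ and $H_i^u[\La]$ for the expectations of $G^u$ and
  $H^u$ in the queue of type $i$ driven by the deterministic flow $\La_i$.

  Consider the first two cases together. Let $\La^n\to\La$, where $\La^n$ is
  either an element of $\cS_\rho$ or a shift of the forward solution by a time
  tending to infinity. Let $u$ be a continuity point of all the $\La_i$. We use
  \eqref{eq:mf}, \eqref{eq:window} and $H^u\leq H$ for $\La^n$, and we pass to
  the limit by Lemma \ref{le:cont} and dominated convergence. This gives
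  \begin{equation}\label{eq:approx}
    \Bigl|\int g\,d\La_j-\sum_ip_{ij}G_i^u[\La]\Bigr|
    \leq C\sqrt{\veps(a-u)}
    \qquad\text{and}\qquad
    \sum_iH_i^u[\La]\leq\rho\int g.
  \end{equation}
  As $u\to-\infty$, we have $Q^u\uparrow Q$. The second inequality thus shows
  that the queues driven by $\La$ satisfy $\sum_iq_i(t)\leq\rho$ for almost all
  $t$. This extends to all $t$ by Fatou's lemma, since a customer present at
  time $t$ is still present just after $t$. The flows $\La_i$ are therefore
  $C$-bounded, and \eqref{eq:window} applies to them. Letting $u\to-\infty$ in
  the first inequality of \eqref{eq:approx} gives \eqref{eq:mf}. Hence
  $\La\in\cS_\rho$.

  In the third case, suppose that $\La^N\to\La$ in law along a subsequence. The
  random measures $d\La_i$ are stationary, so almost surely they have no atom
  at a given $u$. Let $\langle\cdot\rangle_i$ denote the average over the nodes
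  of type $i$. The routing choices are independent, so
  $$
  \int g\,d\La_j^N-\sum_ip_{ij}\langle G\rangle_i
  $$
  is a sum of martingale differences, with variance $O(1/N)$. By
  \eqref{eq:window} and symmetry, we may replace $\langle G\rangle_i$ by
  $\langle G^u\rangle_i$, at a cost of at most $C\sqrt{\veps(a-u)}$ in
  $\mathrm{L}^1$. Also, $\sum_i\langle H^u\rangle_i\leq(M_N/N)\int g$.

  The limit of the empirical laws of the sequences \eqref{eq:labels} is
  deterministic. By the Skorokhod representation, we may thus assume that these
  empirical laws and $\La^N$ converge together almost surely. The empirical
  mean of the number of labels in $(0,\ell]$ equals $\lfloor N\ell\rfloor/N$,
  and so converges to its value $\ell$ under the Poisson law. This provides the
  uniform integrability needed to deduce from Lemma \ref{le:cont} and from the
  extended continuous mapping theorem that
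  $$
  \langle G^u\rangle_i\to G_i^u[\La]
  \qquad\text{and}\qquad
  \langle H^u\rangle_i\to H_i^u[\La].
  $$
  This step requires no independence between $\La^N$ and the labels. Hence the
  second inequality of \eqref{eq:approx} holds almost surely, and the first one
  holds in expectation, by Fatou's lemma. We let $u\to-\infty$ along the
  integers, use a countable determining family of functions $g$, and conclude
  as before that $\La\in\cS_\rho$ almost surely.

  Finally, suppose that the queue lengths are uniformly integrable, and take
  $\int g=1$. The variables $H$ are then uniformly integrable too. By Lemma
  \ref{le:memory}, $\bE(H-H^u)$ tends to $0$ as $u\to-\infty$, uniformly in the
  second case, and after taking the upper limit in $N$ in the third case. Since
  $\sum_i\bE H_i$ equals $\rho$ or $M_N/N$, we obtain
  $$
  \lim_{u\to-\infty}\bE\sum_iH_i^u[\La]=\rho.
  $$
  The expected mass of $\La$ is therefore $\rho$. As this mass is at most
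  $\rho$, it equals $\rho$ almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} F.~Baccelli and S.~Foss, \emph{On the saturation rule for the
    stability of queues}, J. Appl. Probab. \textbf{32} (1995).

\bibitem{Fe} W.~Feller, \emph{An introduction to probability theory and its
    applications, Vol. II}, second ed., Wiley, 1971.

\bibitem{GN} W.~J. Gordon and G.~F. Newell, \emph{Closed queuing systems with
    exponential servers}, Operations Res. \textbf{15} (1967).

\bibitem{KR} F.~I. Karpelevich and A.~N. Rybko, \emph{Asymptotic behavior of
    the thermodynamical limit for a symmetric closed queueing network}, Probl.
  Inf. Transm. \textbf{36} (2000).

\bibitem{KM} H.~Kaspi and A.~Mandelbaum, \emph{Regenerative closed queueing
    networks}, Stochastics Stochastics Rep. \textbf{39} (1992).

\bibitem{KW} J.~Kiefer and J.~Wolfowitz, \emph{On the characteristics of the
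    general queueing process, with applications to random walk}, Ann. Math.
  Statist. \textbf{27} (1956).

\bibitem{Kl} L.~Kleinrock, \emph{Communication nets: stochastic message flow
    and delay}, McGraw-Hill, 1964.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson process},
  Cambridge University Press, 2017.

\bibitem{Lo} R.~M. Loynes, \emph{The stability of a queue with non-independent
    inter-arrival and service times}, Proc. Cambridge Philos. Soc. \textbf{58}
  (1962).

\bibitem{RS} A.~Rybko and S.~Shlosman, \emph{Poisson hypothesis for information
    networks, I and II}, Mosc. Math. J. \textbf{5} (2005).

\bibitem{RSVself} A.~Rybko, S.~Shlosman, and A.~Vladimirov,
  \emph{Self-averaging property of queueing systems}, Probl. Inf. Transm.
  \textbf{42} (2006).

\bibitem{RSVres} A.~Rybko, S.~Shlosman, and A.~Vladimirov, \emph{Spontaneous
    resonances and the coherent states of the queuing networks}, J. Stat. Phys.
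  \textbf{134} (2009).

\bibitem{RSVlow} A.~Rybko, S.~Shlosman, and A.~Vladimirov, \emph{Absence of
    breakdown of the Poisson hypothesis I. Closed networks at low load}, Markov
  Process. Related Fields \textbf{16} (2010).

\bibitem{St} A.~L. Stolyar, \emph{Asymptotic behavior of the stationary
    distribution for a closed queueing system}, Probl. Inf. Transm. \textbf{25}
  (1989).

\bibitem{Sz} A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole
  d'\'et\'e de probabilit\'es de Saint-Flour XIX, Lecture Notes in Math.
  \textbf{1464}, Springer, 1991.

\bibitem{VPRS} A.~Vladimirov, S.~Pirogov, A.~Rybko, and S.~Shlosman,
  \emph{Propagation of chaos and Poisson hypothesis}, Probl. Inf. Transm.
  \textbf{54} (2018).

\end{thebibliography}

\end{document}
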